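\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.4in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\lb}{\mathcal{L}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{plain}
\newtheorem*{ThA}{Theorem A}
\newtheorem*{ThB}{Theorem B}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lem}[Th]{Lemma}
\theoremstyle{definition}
\newtheorem{DEFIN}{Definition}
\newtheorem{Rem}[Th]{Remark}

\begin{document}

\title[A short proof of the Harada--Kaveh theorem]{Integrable systems from toric degenerations: a short proof of the Harada--Kaveh theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

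\begin{abstract}
Let $X$ be a smooth complex projective variety. Harada and Kaveh proved that a toric degeneration of $X$ yields a continuous surjection onto the special fiber which is symplectic on a dense open set, and with it an integrable system on $X$. When the degeneration comes from a valuation, the moment image is the Newton--Okounkov body. We give short proofs of both statements from textbook facts. In the first part, the \L ojasiewicz inequality for subanalytic sets, on which continuity rested, is replaced by a count of orders of vanishing: if $t$ vanishes to order $k$ along a divisor, then $dt$ vanishes to order $k-1$. In the second part, we write down the degeneration directly in an ordinary projective space, where its compatibility with the K\"ahler form is immediate.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

On a projective toric variety, the components of the moment map form an integrable system whose image is a polytope. Harada and Kaveh \cite{HK} showed that this structure passes to every smooth variety with a suitable degeneration to a toric one. The purpose of this paper is to give a simpler proof of their two main results, Theorems A and B below.

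We start with the definitions. Varieties are complex and irreducible, and $(X,\omega)$ is a smooth projective variety of dimension $n$ with a K\"ahler form. We write $\T=(\C^*)^n$ and $T=(S^1)^n$.

\begin{DEFIN}\label{def-system}
An \textbf{integrable system} on $X$ is a continuous map $\mu=(F_1,\dots,F_n):X\to\R^n$ such that, on some dense open set $U$, the $F_i$ are smooth, Poisson-commute, and have linearly independent differentials.
\end{DEFIN}

\begin{DEFIN}\label{def-degen}
A \textbf{toric degeneration} of $(X,\omega)$ consists of a closed subvariety $\X\subset\PP^N\times\C$ and a positive multiple $\Omega$ of a Fubini--Study form on $\PP^N$, with the following properties.
\begin{itemize}
\item[(a)] The projection $\pi:\X\to\C$ is flat, its fibers $X_t\subset\PP^N$ are reduced, and over $\C^*$ it is isomorphic to $X\times\C^*$.
\item[(b)] This isomorphism identifies $(X,\omega)$ with $(X_1,\Omega|_{X_1})$.
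\item[(c)] The torus $\T$ acts linearly on $\PP^N$, the subgroup $T$ preserves $\Omega$, and $X_0$ is the closure of a $\T$-orbit.
\end{itemize}
\end{DEFIN}

These are the hypotheses of \cite{HK}, apart from a smoothness condition on $\X$ which follows from them. The toric variety $X_0$ need not be normal.

\begin{ThA}
Suppose that $(X,\omega)$ has a toric degeneration, and let $\Delta$ be the moment polytope of $X_0$. Then there is a dense open set $U\subset X$ for which the following hold.
\begin{itemize}
\item[(1)] There is a continuous surjection $\phi:X\to X_0$ which maps $U$ symplectomorphically onto a dense open subset of the smooth locus of $X_0$.
\item[(2)] There is an integrable system $\mu:X\to\R^n$, satisfying Definition~\ref{def-system} on $U$, with $\mu(X)=\Delta$.
\item[(3)] The map $\mu$ generates a Hamiltonian $T$-action on $U$, and $U$ contains the preimage $\mu^{-1}(\Delta^\circ)$ of the interior of $\Delta$.
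\end{itemize}
\end{ThA}

For the second theorem, let $\lb$ be a very ample line bundle on $X$, let $L=H^0(X,\lb)$, and let $R$ be the homogeneous coordinate ring of $X\subset\PP(L^*)$. A valuation $v$ on $\C(X)$, with values in $\Z^n$ and one-dimensional leaves, determines a semigroup $S$ and a Newton--Okounkov body $\Delta(R)$. We recall these notions in Section~\ref{sec-prelim2}.

\begin{ThB}
Let $\omega$ be the restriction to $X$ of a Fubini--Study form on $\PP(L^*)$. If $S$ is finitely generated, then $(X,\omega)$ has a toric degeneration with moment polytope $\Delta(R)$. Consequently, all the conclusions of Theorem~A hold with $\Delta=\Delta(R)$.
\end{ThB}

We now describe the earlier proofs. Following Nishinou, Nohara and Ueda \cite{NNU}, Harada and Kaveh move $X_1$ towards $X_0$ by the gradient-Hamiltonian flow of Ruan \cite{Ruan}. The difficulty is to show that the flow has a continuous limit at the singular fiber. For this they invoke the \L ojasiewicz inequality of Kurdyka and Parusi\'nski \cite{KP} for subanalytic functions on singular sets. Evans \cite{Evans} gives an elementary construction of the limit when $X_0$ has a single singular point, and refers to the \L ojasiewicz method for nonisolated singularities. Hoffman and Lane \cite{HL} extend the construction of \cite{HK} to certain singular quasi-projective varieties by means of stratified flows. Murata and Bossinger \cite{MB} give another approach, through Thom--Mather theory. The proof of Theorem~B in \cite{HK} starts from Anderson's Rees algebra degeneration \cite{Anderson}, embeds it in a weighted projective space and then in a larger ordinary one, and builds a K\"ahler form compatible with these embeddings.

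Our proof uses no real algebraic or subanalytic geometry, no stratifications and no resolution of singularities. The idea is as follows. The speed of the flow is not a holomorphic function. It is, however, a value of the holomorphic function $\tau$ defined on the conormal bundles of the fibers by
\[
\sum_i\xi_i\,dz_i=\tau\,dt .
\]
The left side has no poles. Hence, where $t$ vanishes to order $k$, the pole of $\tau$ has order at most $k-1$. So $\tau$ grows at most like $|t|^{1/m-1}$ for some $m$, which is integrable, and the flow converges uniformly. For Theorem~B, we pass to a Veronese embedding at the outset. The degeneration is then the orbit closure of $X$ under a diagonal one-parameter subgroup, and a dimension count identifies its special fiber.

Several ingredients come from elsewhere. Our estimate (Lemma~\ref{lem-main}) is a holomorphic \L ojasiewicz inequality, and the inequality itself is not new. Deducing such inequalities from orders of vanishing on a normalization is the method of Lejeune-Jalabert and Teissier \cite{LT}, who treat the classical gradient inequality in this spirit. Relative conormal spaces are a standard tool of singularity theory \cite{HMS}. Our point is that together they give a complete proof, in a few lines, of exactly what the flow requires. From \cite{HK} we keep the flow, the volume argument for density, and the use of an orthogonal basis adapted to $v$. The lifting of binomial relations and the choice of weights are standard Gr\"obner techniques, used in this setting in \cite{Anderson}. No result of \cite{HK}, \cite{KP} or \cite{Anderson} is assumed.

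\part{From a toric degeneration to an integrable system}

\section{Preliminaries for Part 1}\label{sec-prelim1}

We use three classical facts.

\smallskip\noindent
\textbf{(N) Normalization} \cite[Chapter II, \S5]{Sh}, \cite[II.6.3A]{Ha}. The normalization $Y$ of an affine variety is finite over it, so preimages of compact sets are compact. The singular locus of $Y$ has codimension at least $2$. A rational function on $Y$ with no pole along any prime divisor is regular.

\smallskip\noindent
\textbf{(D) Degree and volume} \cite[\S5C]{Mu}, \cite[III.9.10]{Ha}. If $Z\subset\PP^N$ is reduced of pure dimension $n$, then the integral of $\Omega^n$ over its smooth locus is $\deg Z\cdot\int_{\PP^n}\Omega^n$. The degree is constant in a flat family over $\C$.

\smallskip\noindent
\textbf{(M) The toric moment map} \cite[Theorem 2]{At}, \cite[\S4.2]{Fu}. Let $\T$ act linearly on $\PP^N$, with $T$ preserving $\Omega$. Choose coordinates in which the action is diagonal, with weights $a_j\in\Z^n$, and $\Omega=c\,\sqrt{-1}\,\partial\bar\partial\log\sum|z_j|^2$. The $T$-action has the invariant moment map
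\[
\mu_0(z)=c\,\frac{\sum_j|z_j|^2a_j}{\sum_j|z_j|^2}.
\]
If $O$ is a $\T$-orbit of dimension $n$, then $\mu_0(\overline O)$ is the polytope
\[
\Delta=c\cdot\conv\{a_j : z_j\neq0\text{ on }O\},
\qquad\text{and}\qquad \overline O\cap\mu_0^{-1}(\Delta^\circ)=O .
\]

We take $c=1$ for the Fubini--Study form itself. Other conventions for scale and sign only reparametrize the torus action.

\section{The speed of the fibers}\label{sec-speed}

The next lemma carries the whole difficulty of Theorem~A. We write $(z_1,\dots,z_N,t)$ for the coordinates on $\C^N\times\C^*$.

\begin{Lem}\label{lem-main}
Let $M\subset\C^N\times\C^*$ be a smooth closed subvariety on which $dt$ vanishes nowhere. Then there are $C>0$ and an integer $m\geq1$ with the following property. At each point $(z,t)\in M$ with $|z_1|,\dots,|z_N|,|t|\leq1$, there is a tangent vector $(u,1)$ to $M$ such that
\[
|u|\leq C\,|t|^{1/m-1}.
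\]
\end{Lem}

\begin{proof}
Let $E\subset M\times\C^N$ be the set of $(z,t,\xi)$ such that $\sum\xi_i\,dz_i$ vanishes on $\ker dt\subset T_{(z,t)}M$. It is an algebraic vector bundle over $M$. On $E$ we have
\begin{equation}\label{eq-tau}
\sum_i\xi_i\,dz_i=\tau\,dt
\end{equation}
for a regular function $\tau$. Let $Y$ be the normalization of the closure of $E$ in $\C^{2N+1}$. Taking the closure adds points only where $t=0$. So on $Y$ the functions $z_i,\xi_i,t$ are regular, and $\tau$ is regular outside $\{t=0\}$.

Let $m\geq1$ bound the orders of $t$ along the finitely many components of $\{t=0\}\subset Y$. Let $D$ be one of these components, and put $k=\ord_Dt$. By (N), $Y$ is smooth at a general point of $D$, and near such a point there are holomorphic coordinates $y_1,y_2,\dots$ with $t=y_1^k$. Evaluating \eqref{eq-tau} on $\partial/\partial y_1$ gives
\[
k\,y_1^{k-1}\,\tau=\sum_i\xi_i\,\frac{\partial z_i}{\partial y_1},
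\]
and the right side is holomorphic. Thus $\ord_D\tau\geq1-k$, and
\[
\ord_D(t^{m-1}\tau^m)\geq(m-1)k+m(1-k)=m-k\geq0 .
\]
By (N), the function $t^{m-1}\tau^m$ is regular on $Y$, and so it is bounded over the closed unit polydisc of $\C^{2N+1}$. In other words, $|\tau|\leq C|t|^{1/m-1}$ at all points of $E$ in this polydisc.

Now let $(z,t)$ be as in the statement, and let $(u,1)$ be the tangent vector that is orthogonal to $\ker dt$ for the standard Hermitian product. We may assume $u\neq0$. For $\xi=\bar u/|u|$, the point $(z,t,\xi)$ lies in $E$ and in the polydisc. Evaluating \eqref{eq-tau} on $(u,1)$ gives $\tau(z,t,\xi)=|u|$.
\end{proof}

\section{The gradient-Hamiltonian flow and its limit}\label{sec-flow}

The torus plays no role in this section, and $X_0$ may be reducible.

\begin{Th}\label{th-flow}
Let $\X\subset\PP^N\times\C$ be a closed subvariety of dimension $n+1$, flat over $\C$. Assume that the scheme $X_t$ is smooth for $t\neq0$ and reduced for $t=0$. Let $U_0$ be the smooth locus of $X_0$. Then there is a continuous surjection $\phi:X_1\to X_0$ such that $\phi^{-1}(U_0)$ is dense in $X_1$ and $\phi:\phi^{-1}(U_0)\to U_0$ is a symplectomorphism for the restrictions of $\Omega$.
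\end{Th}

\begin{proof}
\emph{The flow.} Let $x$ be a smooth point of $X_t$. The kernel of $d\pi$ on the Zariski tangent space $T_{(x,t)}\X$ is $T_xX_t$, which has dimension $n$. Since $\dim\X=n+1$, it follows that $\X$ is smooth at $(x,t)$ and that $d\pi\neq0$ there. Among the $u\in T_x\PP^N$ with $(u,1)$ tangent to $\X$, let $w$ be the shortest for the K\"ahler metric of $\Omega$. Equivalently, $w$ is the one orthogonal to $T_xX_t$. Then $V=(w,1)$ is a smooth vector field on the real manifold
\[
W=\{(x,t): t\in\R,\ x\text{ is a smooth point of }X_t\}.
\]
As $T_xX_t$ is a complex subspace, $\Omega(w,T_xX_t)=0$. Since $TW=TX_t\oplus\R V$, the pull-back of $\Omega$ to $W$ satisfies $\iota_V\Omega=0$. By Cartan's formula, the flow of $V$ preserves it.

We parametrize trajectories by $t$. Because $\pi$ is proper and the fibers over $t>0$ are smooth, a trajectory defined at one positive time is defined at all positive times. We obtain symplectomorphisms $\phi_t:X_1\to X_t$ for $0<t\leq1$.

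\emph{The limit.} The closed unit polydiscs of the $N+1$ standard affine charts cover $\PP^N$. On each of them, the metric of $\Omega$ is at most a constant times the Euclidean one. Apply Lemma~\ref{lem-main} to $\X\setminus X_0$ in each chart, and take the largest $m$. Since $w$ is the shortest choice, we get $\|w\|\leq Ct^{1/m-1}$ on all of $X_t$ for $0<t\leq1$, with a new constant $C$. Integration gives
\[
\dist\bigl(\phi_s(x),\phi_t(x)\bigr)\leq Cm\,t^{1/m}\qquad(x\in X_1,\ 0<s<t\leq1).
\]
Hence, as $t\to0$, the maps $\phi_t:X_1\to\PP^N$ converge uniformly to a continuous map $\phi$. Its image lies in $X_0$, because $\X$ is closed.

\emph{The inverse.} The trajectory starting at a point of $U_0$ exists for small $t>0$, hence up to $t=1$. This defines a smooth symplectic map $\psi:U_0\to X_1$ with $\phi\circ\psi=\mathrm{id}$. So $\psi$ is a symplectomorphism onto an open subset of $X_1$. By (D),
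\[
\int_{\psi(U_0)}\Omega^n=\int_{U_0}\Omega^n=\int_{X_1}\Omega^n ,
\]
and therefore $\psi(U_0)$ is dense. The continuous map $\psi\circ\phi:\phi^{-1}(U_0)\to X_1$ is the identity on the dense subset $\psi(U_0)$, hence everywhere. Thus $\phi^{-1}(U_0)=\psi(U_0)$. Finally, $\phi(X_1)$ is compact and contains the dense subset $U_0$ of $X_0$, so $\phi$ is surjective.
\end{proof}

\begin{Rem}
The field $-V$ is the gradient-Hamiltonian vector field of $\pi$ for the product metric. So $\phi$ is the same map as in \cite{HK}.
\end{Rem}

\section{Construction of the integrable system}\label{sec-system}

\begin{proof}[Proof of Theorem A]
Identify $X$ with $X_1$, and take $\phi$ from Theorem~\ref{th-flow}. The dense orbit $O\subset X_0$ is open and lies in $U_0$. Hence $U=\phi^{-1}(O)$ is open and dense in $X$, and $\phi:U\to O$ is a symplectomorphism. This proves (1).

Put $\mu=\mu_0\circ\phi$. This map is continuous. Since $\phi$ is surjective, (M) gives $\mu(X)=\Delta$ and $\mu^{-1}(\Delta^\circ)=U$. Transporting the $T$-action from $O$ to $U$ gives a Hamiltonian action with moment map $\mu$. The components of $\mu$ Poisson-commute on $U$ because they are $T$-invariant. Their differentials are independent there because the stabilizers are finite, as $\dim O=n$. This proves (2) and (3).
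\end{proof}

\begin{Rem}
The symplectomorphism and the Hamiltonian action extend to the larger set $\phi^{-1}(U_0)$, since $U_0$ is $T$-invariant. If $X_0$ is a reduced union of orbit closures, let $O$ be the union of its open orbits. The same proof then gives (1), (2) and the torus action, with $\Delta$ a union of polytopes.
\end{Rem}

\part{From a valuation to a toric degeneration}

\section{Preliminaries for Part 2}\label{sec-prelim2}

Fix a total order on $\Z^n$ compatible with addition. A \emph{valuation} is a homomorphism $v:\C(X)^*\to\Z^n$, trivial on $\C^*$, with $v(f+g)\geq\min(v(f),v(g))$. Here $v(0)=\infty$. It has \emph{one-dimensional leaves} if, whenever $f$ and $g$ are nonzero and $v(f)=v(g)$, some $\lambda\in\C^*$ satisfies $v(g-\lambda f)>v(g)$. In that case, for every finite-dimensional subspace $F\subset\C(X)$, the subspaces $F_{\geq a}=\{f\in F:v(f)\geq a\}$ form a complete flag. In particular:

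\smallskip\noindent
\textbf{(V)} If a subset of $F$ attains every value in $v(F\setminus0)$, then its elements of value greater than $a$ span $\{f\in F:v(f)>a\}$.

\smallskip
The image of $v$ is a free abelian group. We can therefore choose functions $e_a$, for $a$ in this image, with $v(e_a)=a$ and $e_ae_b=e_{a+b}$. Call $f$ \emph{monic} if $v(f-e_a)>a$, where $a=v(f)$. Every nonzero function has a monic scalar multiple, and products of monic functions are monic.

The degree $k$ part $R_k$ of $R$ is the image of $L^{\otimes k}$ in $H^0(X,\lb^{\otimes k})$. Fix a nonzero $h\in L$, and regard $R_k$ as a subspace of $\C(X)$ by dividing by $h^k$. Put $S_k=v(R_k\setminus0)$. The \emph{value semigroup} and the \emph{Newton--Okounkov body} are
\[
S=\{(k,a):k\geq1,\ a\in S_k\},\qquad
\Delta(R)=\overline{\conv}\,\bigcup_{k\geq1}\tfrac1kS_k .
\]
The following reduction is standard.

\begin{Lem}\label{lem-veronese}
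If $S$ is finitely generated, there is $d\geq1$ such that, for all $k$, every element of $S_{kd}$ is a sum of $k$ elements of $S_d$. For this $d$ we have $\Delta(R)=\frac1d\conv S_d$.
\end{Lem}

\begin{proof}
Take $r$ generators, let $\ell$ be a common multiple of their degrees, and put $d=r\ell$. In a sum of generators of total degree at least $d$, the copies of some one generator contribute at least $\ell$. So we can split off a subsum of degree exactly $\ell$. Doing this $r$ times splits off an element of $S_d$ from any element of $S_{kd}$ with $k\geq2$, and the first claim follows by induction. If $a\in S_k$, then $da\in S_{kd}$, so $a/k\in\frac1d\conv S_d$. This gives the second claim.
\end{proof}

\section{The degeneration and its K\"ahler structure}\label{sec-degen}

\begin{proof}[Proof of Theorem B]
Take $d$ from Lemma~\ref{lem-veronese}, and write $S_d=\{a_0,\dots,a_N\}$.

\emph{The K\"ahler form.} The form $\omega$ comes from a Hermitian product on $L^*$. This induces one on $R_d^*\subset(L^*)^{\otimes d}$, and by duality one on $R_d$. The Veronese embedding of $X$ in $\PP^N=\PP(R_d^*)$ sends $[\lambda]$ to $[\lambda^{\otimes d}]$, and $\|\lambda^{\otimes d}\|=\|\lambda\|^d$. So if $\Omega$ is $1/d$ times the Fubini--Study form of $\PP^N$, then $\Omega$ restricts to $\omega$.

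Applying Gram--Schmidt to the flag $(R_d)_{\geq a}$ gives an orthogonal basis $f_0,\dots,f_N$ of $R_d$ with $v(f_j)=a_j$. Rescale each $f_j$ to be monic. This basis defines orthogonal coordinates $z_0,\dots,z_N$ on $R_d^*$, in which the embedding is $x\mapsto[f_0(x):\dots:f_N(x)]$. Let $\T$ act diagonally with weights $a_0,\dots,a_N$. Then $T$ preserves $\Omega$. Let $Z$ be the closure of the orbit of $[1:\dots:1]$. It is a variety of dimension at most $n$.

\emph{The family.} For a multi-index $\alpha$, write $a(\alpha)=\sum\alpha_ja_j$. The homogeneous ideal of $Z$ is spanned by the binomials $z^\alpha-z^\beta$ with $|\alpha|=|\beta|$ and $a(\alpha)=a(\beta)$. Choose finitely many that generate it, and consider one of them, of degree $k$. The functions $f^\alpha$ and $f^\beta$ are monic of value $a(\alpha)$, so their difference has greater value. By Lemma~\ref{lem-veronese}, the monomials $f^\gamma$ of degree $k$ attain every value in $S_{kd}$. Hence (V) gives
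\begin{equation}\label{eq-relation}
f^\alpha-f^\beta=\sum_{|\gamma|=k,\ a(\gamma)>a(\alpha)}c_\gamma f^\gamma,\qquad c_\gamma\in\C .
\end{equation}
The differences $a(\gamma)-a(\alpha)$ occurring in these relations form a finite set of positive elements of $\Z^n$. No nonempty sum of them is zero, so their convex hull, a rational polytope, does not contain $0$. Thus some linear map $p:\Z^n\to\Z$ takes positive values on all of them.

Let $\X\subset\PP^N\times\C$ be the closure of the image of the closed embedding
\[
X\times\C^*\to\PP^N\times\C^*,\qquad
(x,t)\mapsto\bigl([t^{-p(a_0)}f_0(x):\dots:t^{-p(a_N)}f_N(x)],\,t\bigr).
\]
The variety $\X$ dominates $\C$, so it is flat over $\C$ \cite[III.9.7]{Ha}. By construction it is trivial over $\C^*$, and $(X_1,\Omega|_{X_1})=(X,\omega)$.

\emph{The special fiber.} By \eqref{eq-relation}, the polynomials
\[
z^\alpha-z^\beta-\sum_\gamma c_\gamma\,t^{\,p(a(\gamma)-a(\alpha))}z^\gamma
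\]
vanish on $\X$. Setting $t=0$ shows that the scheme $X_0$ is a closed subscheme of $Z$. Now $X_0$ is nonempty because $\pi$ is proper, and it is cut out in $\X$ by one equation, so it has dimension $n$. As $Z$ is reduced and irreducible of dimension at most $n$, we conclude that $X_0=Z$ as schemes.

Thus $(\X,\Omega)$ satisfies Definition~\ref{def-degen}. By (M) with $c=1/d$, its moment polytope is $\frac1d\conv S_d=\Delta(R)$.
\end{proof}

\begin{Rem}
The theorem also holds with $R$ replaced by the full ring of sections of $\lb$. The two rings agree in large degrees, and $d$ may be taken as large as we like.
\end{Rem}

\section{Examples}\label{sec-examples}

\subsection{A node}
In Lemma~\ref{lem-main}, take $M=\{z_1z_2=t\neq0\}$. On $E$ we have $\xi=\tau\,(z_2,z_1)$, so $t\tau^2=\xi_1\xi_2$, and $m=2$ works. This exponent is sharp, since the shortest $u$ has length $(2|t|)^{-1/2}$ where $|z_1|=|z_2|$. The fiber $z_1z_2=0$ is reduced, so the multiplicity $2$ becomes visible only on $Y$.

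\subsection{Elliptic curves}
Let $X$ be the smooth cubic $z_0^2z_2-z_1^3=b\,z_1z_2^2+c\,z_2^3$, with the standard Fubini--Study form. Let $v$ be the order of vanishing at $[1:0:0]$, and take $h=z_0$. The coordinates have values $0,1,3$, and we can take $d=1$. The equation of $X$ is the only relation \eqref{eq-relation}. With $p=\mathrm{id}$, the family is
\[
z_0^2z_2-z_1^3=b\,t^4z_1z_2^2+c\,t^6z_2^3 .
\]
We recover the degeneration to a cuspidal cubic, with moment image $[0,3]$, discussed in \cite{Anderson,HK}.

\end{document}
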